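\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal A}
\numberwithin{equation}{section}

\begin{document}

\title[Summing operators on $C^*$-algebras]{An elementary factorization of absolutely summing operators on $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an absolutely summing operator from a $C^*$-algebra into $\ell_2$.
We give a short proof of Randrianantoanina's theorem that $T$ is a contraction
followed by a Hilbert space operator $K$ of the $4$-Schatten-von Neumann
class. The factorization is written down directly from a Pietsch measure,
without von Neumann algebras or ultraproducts. It gives the best possible
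estimate $\sigma_4(K)\le\pi_1(T)$, in place of
$\sigma_4(K)\le 2(1+\varepsilon)\pi_1(T)$.
\end{abstract}

\maketitle

\section{Introduction}

By a classical theorem of Grothendieck, the absolutely summing operators from a
$C(K)$-space into $\ell_2$ factor through Hilbert-Schmidt operators. For
non-commutative $C^*$-algebras, Pe\l czy\'nski asked whether such operators are
at least compact. Randrianantoanina showed in \cite{R2} that they are. He then
proved in \cite{R1} that they factor through the $4$-Schatten-von Neumann class
$S_4$, and that no smaller exponent will do. The purpose of this note is to give
an elementary proof of this factorization theorem.

The only earlier proof we know is that of \cite{R1}, whose construction comes
from \cite{R2} and is used again in \cite{R3}. It begins with a weak* to weakly
continuous operator on a $\sigma$-finite von Neumann algebra. Pisier's
domination theorem for $C^*$-summing operators \cite{P1}, in its normal version,
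yields a functional which is perturbed to a faithful one and used to factor the
operator through the predual. This leads to a $(4,2)$-summing estimate, and a
theorem of Mitjagin converts it into an $S_4$ estimate. Separable $C^*$-algebras
are then reached through the bidual, and general ones through ultraproducts.

None of these steps is needed below. We take a Pietsch measure $\mu$ on pairs of
unit vectors and build the intermediate Hilbert space $H$ from $\mu$ itself. The
gain is that the canonical map of the algebra into $L_2(\mu)$ then factors
through $H$. The $S_4$ estimate thus becomes a pointwise estimate for scalar
functions, and nothing has to be lifted from $H$ back to the algebra.

Several ingredients are borrowed. The norm of $H$ is of the type that appears in
the non-commutative Grothendieck inequality of Pisier \cite{P1} and Haagerup
\cite{Ha}, although that inequality is not used. Lemma~\ref{lem} is a
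regularized form of the mixed Schwarz inequality \cite{Ka}. Testing an element
against its polar part is the device behind Sakai's linear Radon-Nikodym theorem
\cite[\S1.24]{Sa} and \cite[Lemma~2]{R2}. The idea of using the summing property
a second time to control $KK^*$ underlies \cite[Lemma~1]{R1}. Our last step is
the classical proof that an operator on $L_2(\mu)$ with range in $L_\infty(\mu)$
is Hilbert-Schmidt.

For background, the reader may consult \cite{DJT} on summing operators and
\cite{Sa} on $C^*$-algebras.

\section{Preliminaries}

We collect here the two notions that enter the theorem and the one general fact
behind its proof. Scalars are complex, inner products are linear in the first
variable, and all adjoints are Hilbert space adjoints. The closed unit ball of a
Banach space $E$ is denoted by $B_E$, and the unit vector basis of $\ell_2$ by
$(e_i)$.

\begin{definition}
An operator $T:E\to F$ between Banach spaces is \emph{absolutely summing} if, for
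some constant $C$ and all $x_1,\dots,x_n\in E$,
\[
\sum_{i=1}^n\|Tx_i\|\le C\sup_{\varphi\in B_{E^*}}\sum_{i=1}^n|\varphi(x_i)|
= C\max_{|c_i|=1}\Big\|\sum_{i=1}^n c_ix_i\Big\|.
\]
We write $\Pi_1(E,F)$ for the class of these operators and $\pi_1(T)$ for the
smallest $C$.
\end{definition}

\begin{definition}
Let $H$ be a Hilbert space. The class $S_4(H,\ell_2)$ consists of the compact
operators $K:H\to\ell_2$ whose singular numbers $(\alpha_n)$ satisfy
$\sigma_4(K):=(\sum_n\alpha_n^4)^{1/4}<\infty$.
\end{definition}

Equivalently, $K\in S_4(H,\ell_2)$ if and only if $KK^*$ is Hilbert-Schmidt, and
then
\begin{equation}\label{s4}
\sigma_4(K)^4=\sum_{i=1}^\infty\|KK^*e_i\|^2 .
\end{equation}

We use Pietsch's domination theorem (\cite{Pi}; see also \cite[Chapter~2]{DJT})
in the following form. The usual proof is included for the reader's convenience.

\begin{proposition}\label{pietsch}
Let $\Omega$ be a compact Hausdorff space, $x\mapsto\hat x$ a linear isometry of
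$E$ into $C(\Omega)$, and $T\in\Pi_1(E,F)$. There is a Borel probability measure
$\mu$ on $\Omega$ such that $\|Tx\|\le\pi_1(T)\int|\hat x|\,d\mu$ for all
$x\in E$.
\end{proposition}

\begin{proof}
The functions $\sum_{i=1}^n\big(\pi_1(T)|\hat x_i|-\|Tx_i\|\big)$ form a convex
cone in $C(\Omega,\mathbb R)$. Since
$\max_\Omega\sum|\hat x_i|=\max_{|c_i|=1}\|\sum c_ix_i\|$, this cone misses the
open convex cone of strictly negative functions. A functional separating the two
cones is, after normalization, the required measure.
\end{proof}

\section{Main Theorem}

\begin{theorem}\label{main}
For every $C^*$-algebra $\A$ and every $T\in\Pi_1(\A,\ell_2)$, there are a Hilbert
space $H$ and operators $J:\A\to H$ and $K:H\to\ell_2$ such that:
\begin{itemize}
\item[(1)] $T=K\circ J$;
\item[(2)] $\|J\|\le1$;
\item[(3)] $K\in S_4(H,\ell_2)$ and $\sigma_4(K)\le\pi_1(T)$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem~1]{R1}, where the bound in (3) is
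$2(1+\varepsilon)\pi_1(T)$. We regard $\A$, which need not be unital, as a
$C^*$-algebra of operators on a Hilbert space $H_0$. Its algebraic structure is
used only in the next lemma.

\begin{lemma}\label{lem}
Given $x\in\A$ and $\delta>0$, there is $u\in B_\A$ such that, for all unit
vectors $\xi,\eta\in H_0$,
\[
2|\langle x\xi,\eta\rangle|\le
\langle u^*x\xi,\xi\rangle+\langle xu^*\eta,\eta\rangle+\delta .
\]
\end{lemma}

\begin{proof}
Put $b=(x^*x+\delta^2)^{1/2}\in B(H_0)$ and $u=xb^{-1}$. Since $b^{-1}$ is a norm
limit of polynomials in $x^*x$, we have $u\in\A$. Moreover,
\[
u^*u=1-\delta^2b^{-2}\le1,\qquad u^*x=b-\delta^2b^{-1}\ge b-\delta,\qquad
xu^*=xb^{-1}x^* .
\]
The lemma now follows from
\[
2|\langle x\xi,\eta\rangle|
=2|\langle b^{1/2}\xi,\,b^{-1/2}x^*\eta\rangle|
\le\langle b\xi,\xi\rangle+\langle xb^{-1}x^*\eta,\eta\rangle .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
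We may assume that $\pi_1(T)=1$. Let $\Gamma$ be the set of pairs $(\xi,\eta)$ of
unit vectors of $H_0$, and put $\hat x(\xi,\eta)=\langle x\xi,\eta\rangle$. Then
$x\mapsto\hat x$ is a linear isometry of $\A$ into $\ell_\infty(\Gamma)$. We
identify $\ell_\infty(\Gamma)$ with $C(\Omega)$, where $\Omega$ is the
Stone-\v Cech compactification of the discrete set $\Gamma$. Let $\mu$ be given by
Proposition~\ref{pietsch}. Any bounded function of $(\xi,\eta)$ can thus be
integrated against $\mu$, and we define a positive semidefinite form on $\A$ by
\[
[x,y]=\frac12\int\big(\langle y^*x\xi,\xi\rangle+\langle xy^*\eta,\eta\rangle\big)\,d\mu .
\]
Let $H$ be the Hilbert space obtained by dividing out the null vectors and
completing, and let $J:\A\to H$ be the canonical map. Since
$|\langle x\xi,\eta\rangle|$ is at most each of $\|x\xi\|$ and $\|x^*\eta\|$,
\[
\|Tx\|^2\le\int|\hat x|^2\,d\mu
\le\frac12\int\big(\|x\xi\|^2+\|x^*\eta\|^2\big)\,d\mu=\|Jx\|^2\le\|x\|^2 .
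\]
Hence $\|J\|\le1$, and the formulas $KJx=Tx$ and $VJx=\hat x$ define contractions
$K$ and $V$,
\[
\xymatrix{
\A\ar[r]^-{J}\ar[dr]_-{x\mapsto\hat x}&H\ar[r]^-{K}\ar[d]^-{V}&\ell_2\\
&L_2(\mu)&
}
\]
which satisfy
\begin{equation}\label{first}
\|Kh\|\le\|Vh\|_{L_2(\mu)}\qquad(h\in H).
\end{equation}
This gives (1) and (2).

To obtain (3), integrate the inequality of Lemma~\ref{lem}. We get
$\|Tx\|\le\int|\hat x|\,d\mu\le\langle Jx,Ju\rangle+\delta/2$, and therefore
\begin{equation}\label{second}
\|Kh\|\le\sup_{u\in B_\A}|\langle h,Ju\rangle|
\end{equation}
for $h\in J(\A)$. Both sides are $1$-Lipschitz in $h$, so \eqref{second} holds on
all of $H$. Taking $h=V^*f$ with $f\in L_2(\mu)$, we find
\[
\|KV^*f\|\le\sup_{u\in B_\A}\Big|\int f\,\overline{\hat u}\,d\mu\Big|\le\|f\|_{L_1(\mu)} .
\]
So $|\langle f,VK^*z\rangle|\le\|f\|_{L_1(\mu)}\|z\|$ for all $f\in L_2(\mu)$ and
$z\in\ell_2$, which means that
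\[
|VK^*z|\le\|z\|\qquad\mu\text{-almost everywhere.}
\]
Fix $n$ and let $z$ run through a countable dense subset of the unit sphere of
$\operatorname{span}\{e_1,\dots,e_n\}$. Taking the supremum over these $z$ gives
$\sum_{i=1}^n|VK^*e_i|^2\le1$ almost everywhere. By \eqref{first},
\[
\sum_{i=1}^n\|KK^*e_i\|^2\le\int\sum_{i=1}^n|VK^*e_i|^2\,d\mu\le1 .
\]
As $n$ is arbitrary, \eqref{s4} shows that $K\in S_4(H,\ell_2)$ and
$\sigma_4(K)\le1$.
\end{proof}

The same proof applies to the $J^*$-algebras of Harris \cite{Hr}, that is, to the
closed subspaces of $B(H_0)$ that are stable under $x\mapsto xx^*x$. These are
$JB^*$-triples, for which \cite[Corollary~1]{R1} gives a factorization without an
explicit constant.

\begin{corollary}
Theorem~\ref{main} remains true when $\A$ is a $J^*$-algebra.
\end{corollary}

\begin{proof}
We only have to check that $u\in\A$ in Lemma~\ref{lem}. For $x,y\in\A$, the
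operator $xy^*x$ lies in $\A$, being the coefficient of $\bar\lambda$ in
$(x+\lambda y)(x+\lambda y)^*(x+\lambda y)$. By induction, $x(x^*x)^k\in\A$ for all
$k\ge0$, and $u$ is in the closed span of these operators.
\end{proof}

\begin{remark}
The constant $1$ in (3) is optimal. Indeed, if $T$ has rank one, then (1) and (2)
force $\sigma_4(K)\ge\|K\|\ge\|T\|=\pi_1(T)$. The exponent $4$ is optimal by
\cite[Theorem~2]{R1}.
\end{remark}

\section{Measure of compactness}

We close by recovering the application in \cite[Theorem~4]{R1}, which answered a
quantitative form of Pe\l czy\'nski's question. All that is needed besides
Theorem~\ref{main} is the standard volume estimate for ellipsoids.

\begin{definition}
For a totally bounded set $X\subset\ell_2$ and $\varepsilon>0$, put
$H_\varepsilon(X)=\log_2N$, where $N$ is the least number of sets of diameter at
most $2\varepsilon$ that cover $X$.
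\end{definition}

\begin{theorem}
If $\A$ is a $C^*$-algebra and $T:\A\to\ell_2$ satisfies $\pi_1(T)\le1$, then
$H_\varepsilon(T(B_\A))\le64\,\varepsilon^{-4}$ for every $\varepsilon>0$.
\end{theorem}

\begin{proof}
Take $K$ from Theorem~\ref{main}, so that $T(B_\A)\subset K(B_H)$. Put
$r=\varepsilon/2$, and let $\alpha_1,\dots,\alpha_m$ be the singular numbers of $K$
that exceed $r$. Then $K(B_H)$ lies within distance $r$ of an ellipsoid $D$ of
complex dimension $m$ with semi-axes $\alpha_1,\dots,\alpha_m$ (with $D=\{0\}$ if
$m=0$). Choose a maximal set of points of $D$ at mutual distances greater than
$r$, and let $N$ be its cardinality. The closed balls of radius $\varepsilon$ about
these points cover $K(B_H)$. The balls of radius $r/2$ about them, taken in the
span of $D$, are disjoint and lie in $\frac32D$. Comparing volumes gives
$N\le\prod_{i=1}^m(3\alpha_i/r)^2$. Since $2\log_2(3t)\le4t^4$ for $t\ge1$,
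\[
\log_2N\le4r^{-4}\sum_{i=1}^m\alpha_i^4\le64\,\varepsilon^{-4}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{DJT} J. Diestel, H. Jarchow and A. Tonge, \emph{Absolutely Summing
Operators}, Cambridge Stud. Adv. Math. 43, Cambridge Univ. Press, 1995.

\bibitem{Ha} U. Haagerup, \emph{The Grothendieck inequality for bilinear forms on
$C^*$-algebras}, Adv. Math. 56 (1985), 93--116.

\bibitem{Hr} L. A. Harris, \emph{Bounded symmetric homogeneous domains in infinite
dimensional spaces}, in: Proceedings on Infinite Dimensional Holomorphy, Lecture
Notes in Math. 364, Springer, 1974, 13--40.

\bibitem{Ka} T. Kato, \emph{Notes on some inequalities for linear operators},
Math. Ann. 125 (1952), 208--212.

\bibitem{Pi} A. Pietsch, \emph{Absolut $p$-summierende Abbildungen in normierten
R\"aumen}, Studia Math. 28 (1967), 333--353.

\bibitem{P1} G. Pisier, \emph{Grothendieck's theorem for noncommutative
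$C^*$-algebras, with an appendix on Grothendieck's constants}, J. Funct. Anal. 29
(1978), 397--415.

\bibitem{R1} N. Randrianantoanina, \emph{Factorization of operators on
$C^*$-algebras}, Studia Math. 128 (1998), 273--285. Statement numbers refer to
arXiv:math/9702217.

\bibitem{R2} N. Randrianantoanina, \emph{Absolutely summing operators on non
commutative $C^*$-algebras and applications}, Houston J. Math. 25 (1999), no.~4.
Statement numbers refer to arXiv:math/9511207.

\bibitem{R3} N. Randrianantoanina, \emph{Compact range property and operators on
$C^*$-algebras}, arXiv:math/0004145.

\bibitem{Sa} S. Sakai, \emph{$C^*$-Algebras and $W^*$-Algebras}, Springer, 1971.

\end{thebibliography}

\end{document}
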